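\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\TC}{{\sf TC}}
\newcommand{\secat}{{\sf secat}}
\newcommand{\cat}{{\sf cat}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\PX}{\mathscr{P}X}
\newcommand{\hG}{\widehat{G}}
\newcommand{\tX}{\widetilde{X}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Topological complexity, symmetry and $\pi_1$]{Topological complexity, symmetry and the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Topological complexity, transformation groups, fundamental group, transfer}
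\subjclass[2020]{55M30 (Primary); 57S15, 55R12 (Secondary)}

\begin{abstract}
Grant proved that $\TC(X)\leq 2\dim(X)-\dim(P)+1$ when a compact Lie group acts on a closed manifold $X$ with principal orbit $P$ and suitably connected fixed point sets. We obtain this bound from a weaker hypothesis, which concerns homotopy classes of paths and subgroups of prime power order. No condition on fixed points is needed if $\pi_1(X)$ and its quotient by the centre are torsion-free. For torus actions we give a sharp bound valid for every fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

A motion planner for a mechanical system with configuration space $X$ selects a path between any two given states. Farber's {\em topological complexity} $\TC(X)$ counts the continuous rules needed to do so \cite{Far}. It is the sectional category of the fibration
\[
\pi\co \PX\to X\times X
\]
which sends a path to its end-points. We do not normalise, so that $\TC(X)\leq 2\dim(X)+1$ for a manifold $X$.

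Grant showed that symmetry lowers this bound. Let a compact Lie group $G$ act locally smoothly on a closed connected manifold $X$, with principal orbit $P$. Write $G_x$ for the stabiliser of $x$ and $F(H,X)$ for the fixed point set of $H\leq G$. If $F(G_x\cap G_y,X)$ is path-connected whenever $x$ and $y$ are not both fixed by $G$, then by \cite[Theorem 5.2]{Gr}
\begin{equation}\label{bound}
\TC(X)\leq 2\dim(X)-\dim(P)+1.
\end{equation}
Daundkar \cite{Da} extended this to sequential topological complexity, under the corresponding hypothesis. The hypothesis is restrictive, failing already for the rotation group of $S^2$. Yet it cannot simply be deleted. The Klein bottle has a circle action and $\TC=5$ \cite{CV}, and torus actions on lens spaces can violate (\ref{bound}) by arbitrarily large amounts \cite{FG}.

In this paper we investigate how far the fundamental group accounts for such failures. Passing to a finite cover of the identity component does not change $\dim(P)$, so we may take $G=S\times Z$ with $S$ simply-connected and $Z$ a torus. The group $\hG=S\times S\times Z$ acts on $X\times X$ by
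\[
(s,s',z)\cdot(x,y)=(sz\cdot x,\,s'z\cdot y),
\]
and it acts compatibly on homotopy classes of paths relative to end-points (Lemma \ref{lift}). If $G$ is a torus, then $\hG=G$ and these are the obvious actions. Our main result is the following.

\begin{thm}[Theorem \ref{main}]\label{A}
Let $G=S\times Z$ act locally smoothly on a closed connected manifold $X$, with principal orbit $P\neq X$. Suppose that for each prime $\ell$ at least one of the following holds:
\begin{enumerate}
\item[$(1_\ell)$] for every finite $\ell$-subgroup $H\leq G$, the set $F(H,X)$ is empty or path-connected;
\item[$(2_\ell)$] every finite $\ell$-subgroup $H\leq\hG$ which fixes a pair $(x,y)$ fixes a homotopy class of paths from $x$ to $y$.
\end{enumerate}
Then
\[
\TC(X)\leq 2\dim(X)-\dim(P)+1.
\]
The same is true when $P=X$, provided one of the two conditions holds for all closed subgroups $H$.
\end{thm}

This contains Grant's theorem (Remark \ref{contains}). For many fundamental groups, including the torsion-free nilpotent and torsion-free hyperbolic ones, the hypothesis is automatic.

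\begin{cor}[Corollary \ref{tf}]
Suppose that $\pi_1(X)$ and its quotient by the centre are torsion-free. Then {\rm(\ref{bound})} holds for every locally smooth action of a compact Lie group on $X$.
\end{cor}

For a torus $T$ we can treat all fundamental groups. Define the {\em defect} $\delta$ of the action to be the largest rank of a subgroup of $T$ of prime power order which fixes two points but no homotopy class of paths between them. If there is no such subgroup, put $\delta=0$.

\begin{thm}[Theorem \ref{torus}]\label{B}
For every effective, locally smooth action of a torus $T$ on a closed connected manifold $X$,
\[
\TC(X)\leq 2\dim(X)-\dim(T)+\delta+1.
\]
\end{thm}

Equality occurs for every value of $\delta$. As an application, $\TC(\Sigma)\leq 2\dim(\Sigma)-\rank(G)+1$ for any effective, locally smooth action on an integral homology sphere $\Sigma$ (Corollary \ref{spheres}). In \cite[Corollary 5.4]{Gr} this was shown for circle actions in odd dimensions with exceptional stabilisers of prime order. We also prove a sequential version of Theorem \ref{A} (Theorem \ref{seq}).

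Theorem \ref{B} suggests that (\ref{bound}) might hold for any $G$ as soon as each $G_x\cap G_y$ fixes a homotopy class of paths from $x$ to $y$. This is false, so $\hG$ cannot be replaced by $G$ in $(2_\ell)$.

\begin{thm}[Theorem \ref{counter}]
For each $k\geq2$, the group $G=SU(2)^{2k}$ acts smoothly on a closed connected manifold $X$ so that each $G_x\cap G_y$ fixes every homotopy class of paths from $x$ to $y$, and
\[
\TC(X)\geq 2\dim(X)-\dim(P)+k.
\]
\end{thm}

Grant's proof, modelled on work of Oprea and Walsh \cite{OW}, starts from a section of $\pi$ over each orbit. In our situation such sections need not exist (Example \ref{six}). We use instead the factorisation of $\pi$ through a covering space, as do Farber, Grant, Lupton and Oprea \cite{FGLO}, and we average the dimensions of two different quotients of $X\times X$. The averaging was suggested by Dranishnikov's inequality \cite{Dr}, which bounds the normalised category of $X$ by $(\mathrm{cd}(\pi_1(X))+\dim(X))/2$. We separate the primes by means of the stable Euler class, in the form given by Klein and Williams \cite{KW}, and the transfer of Becker and Gottlieb \cite{BG}. For earlier uses of stable approximations to $\TC$, see \cite{FP}.

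\section{Topological Complexity}

This section fixes definitions and notation. From now on $X$ is a closed connected manifold, with fundamental group $\Gamma$ and universal cover $\tX$.

\begin{defn}[\cite{Sch},\cite{Far},\cite{Ru}]
The {\em sectional category} $\secat(E\to B)$ of a Hurewicz fibration is the least number of open sets needed to cover $B$, if each is to admit a section. We put $\TC(X)=\secat(\pi)$. For $r\geq2$, the {\em sequential topological complexity} $\TC_r(X)$ is the sectional category of the end-point map $\mathscr{P}_rX\to X^r$, where $\mathscr{P}_rX$ is the space of $(r-1)$-tuples of paths with a common initial point.
\end{defn}

Over a paracompact base, $\secat\leq m+1$ if and only if the $(m+1)$-fold fibrewise join has a section \cite{Sch}. For a cohomology class $u$ of $X$ with field coefficients, write $\bar u=1\times u-u\times1$. If some product of $m$ such {\em zero-divisors} is non-zero, then $\TC(X)\geq m+1$ \cite{Far}.

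The space of homotopy classes of paths in $X$ is $\Pi X=(\tX\times\tX)/\Gamma$, and $\pi$ factors as
\[
\PX\longrightarrow\Pi X\longrightarrow X\times X.
\]
The first map is a fibration with path-connected fibres, and the second is a covering.

\begin{lemma}\label{lift}
If $G=S\times Z$ acts on $X$, then the action of $\hG$ on $X\times X$ lifts to $\Pi X$, and $\PX\to\Pi X$ is $Z$-equivariant.
\end{lemma}

\begin{proof}
The action lifts to an action of the universal cover $S\times\widetilde Z$ on $\tX$ which commutes with $\Gamma$ \cite[Section I.9]{Bre}. The subgroup $\pi_1(Z)\leq\widetilde Z$ acts through a homomorphism
\[
\omega\co\pi_1(Z)\to\Gamma
\]
with central image, namely the one induced by an orbit map. Hence the formula $(s,s',z)\cdot[\tilde x,\tilde y]=[s\tilde z\tilde x,s'\tilde z\tilde y]$ does not depend on the lift $\tilde z$ of $z$. It defines the required action.
\end{proof}

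\section{Fibrations}

Here we show that in a range of dimensions the sectional category can be estimated one prime at a time. Let $E\to B$ be a surjective fibration over a manifold. We work in the homotopy category of spectra over $B$ \cite{MS}. Let $\Sph_B$ be the sphere spectrum over $B$, and let $E_+$ be the fibrewise suspension spectrum of $E\sqcup B$. The projection gives a cofibre sequence
\[
E_+\xrightarrow{\ \epsilon_E\ }\Sph_B\xrightarrow{\ e_E\ }\mathcal{C}_E.
\]
The map $e_E$ is the {\em stable Euler class}. Klein and Williams \cite[Corollary 3.4]{KW} prove the following, crediting the idea to Becker and Larmore. Suppose that the fibres are $j$-connected, and that $B$ is connected and dominated by a complex of dimension at most $2j+1$. If $e_E=0$, then $E\to B$ has a section.

\begin{defn}
Let $\ell$ be a prime. An {\em $\ell$-section} of $E$ over an open set $U\subseteq B$ is a right inverse of $\epsilon_E$, after restriction to $U$ and fibrewise localisation at $\ell$. If one exists, we call $U$ {\em $\ell$-sectional} for $E$.
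\end{defn}

Equivalently, the localisation of $e_E$ vanishes over $U$. The property passes to open subsets and to disjoint unions. Since equivalences are detected on fibres, it is enough to find an $\ell$-local map $\sigma\co\Sph_U\to E_+$ such that $\epsilon_E\sigma$ has degree prime to $\ell$ on every fibre.

\begin{prop}\label{local}
Let $B$ be a closed connected manifold with $\dim(B)\leq 2m-1$. If for each prime $\ell$ one can cover $B$ by $m+1$ open sets which are $\ell$-sectional for $E$, then $\secat(E\to B)\leq m+1$.
\end{prop}

\begin{proof}
Let $J$ be the $(m+1)$-fold fibrewise join of $E$. Its fibres are $(m-1)$-connected, so it suffices to show that $e_J=0$. The unreduced suspension of a join is the smash product of the unreduced suspensions. Thus $\mathcal{C}_J\simeq\mathcal{C}_E^{\wedge(m+1)}$ and $e_J=e_E^{\wedge(m+1)}$.

Let $U_0,\ldots,U_m$ be an $\ell$-sectional cover. The localisation of $e_E$ lifts to a class relative to each $U_i$. The localisation of $e_J$ therefore lifts to a class relative to $\bigcup U_i=B$, and is zero. As $B$ is finitely dominated, we have $[\Sph_B,(\mathcal{C}_J)_{(\ell)}]=[\Sph_B,\mathcal{C}_J]\otimes\Z_{(\ell)}$. An element of an abelian group which vanishes at every prime is zero.
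\end{proof}

\begin{lemma}\label{transfer}
Let $f\co M\to B$ be a bundle with closed smooth fibres of Euler characteristic prime to $\ell$, and with compact Lie structure group; for example, a finite covering of degree prime to $\ell$. Then $M$ has an $\ell$-section over $B$. If $M$ is $\ell$-sectional for $f^*E$, then $B$ is $\ell$-sectional for $E$.
\end{lemma}

\begin{proof}
The fibrewise transfer is a map $\Sph_B\to M_+$ whose composite with $\epsilon_M$ has degree the Euler characteristic on each fibre (\cite{BG}, \cite[Chapter 15]{MS}). This gives the first claim. Under the adjunction between $f_!$ and $f^*$, the class $f^*e_E$ corresponds to $e_E\epsilon_M$. If this vanishes at $\ell$ then so does $e_E$, because $\epsilon_M$ has a right inverse at $\ell$.
\end{proof}

\begin{lemma}\label{glue}
Let $B=O'\cup O''$ be an open cover. Let $M'\to O'$ and $M''\to O''$ be finite coverings whose degrees are everywhere prime to $\ell$. Suppose that $f'\co M'\to E$ and $f''\co M''\to E$ are maps over $B$ which become fibrewise homotopic on $M'\times_BM''$. Then $B$ is $\ell$-sectional for $E$. If all the degrees equal $1$, then $E\to B$ has a section.
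\end{lemma}

\begin{proof}
Choose $\ell$-sections $t'$ of $M'$ and $t''$ of $M''$. Over $O'\cap O''$, the product $t'\wedge t''$ is an $\ell$-section of $M'\times_BM''$ which projects to $t'$ and to $t''$. Hence $f't'=f''t''$ there. By the Mayer--Vietoris sequence, both are restrictions of one $\ell$-local map $\sigma\co\Sph_B\to E_+$, and $\epsilon_E\sigma$ has degree $1$ on every fibre.

If the degrees equal $1$, then $f'$ and $f''$ are sections. To patch them, evaluate the homotopy at a function $B\to[0,1]$ which is $0$ near $B\setminus O''$ and $1$ near $B\setminus O'$.
\end{proof}

\section{Open covers}

We need two lemmas on covers. We shall also use freely the sum and product theorems for the dimension of separable metric spaces, and Hurewicz's theorem that a map of compacta lowers dimension by at most the largest dimension of a fibre \cite{En}.

\begin{lemma}\label{order}
Let $Q_0,\ldots,Q_q$ be closed subsets of a compact metric space $Q$. Given an open cover of $Q$, there is a finite open cover whose closures refine it, such that each point of $Q_k$ lies in at most $\dim(Q_k)+1$ of these closures.
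\end{lemma}

\begin{proof}
Start with a finite subcover $\{U_i\}$. The cover $\{U_i\cap Q_0\}$ of $Q_0$ has a relatively open shrinking $\{V_i\}$ of multiplicity at most $\dim(Q_0)+1$. Replace $U_i$ by the open set $U_i\setminus(Q_0\setminus V_i)$. Repeat this for $Q_1,\ldots,Q_q$, and finally take an open shrinking whose closures lie in the sets obtained.
\end{proof}

The next lemma carries out the averaging mentioned in the introduction.

\begin{lemma}\label{labels}
Let $\mathcal{W}$ be a finite open cover of a compact metric space $B$, each member of which carries a label. Let $w(b)$ be the number of members containing $b$, and $l(b)$ the number of distinct labels among them. Suppose that
\[
w(b)+l(b)\leq 2m+3\qquad\text{for all }b\in B.
\]
Then $B$ is covered by $m+1$ open sets, each a disjoint union of open sets of the form $O=O'\cup O''$ with the following property. There is a single label such that both $O'$ and $O''$ are disjoint unions of open subsets of members of $\mathcal{W}$ with that label.
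\end{lemma}

\begin{proof}
Let $\{\phi_W\}$ be a partition of unity subordinate to $\mathcal{W}$. For non-empty $\sigma\subseteq\mathcal{W}$ put
\[
O_\sigma=\{b\mid \phi_W(b)>0\text{ and }\phi_W(b)>\phi_{W'}(b)\text{ for all }W\in\sigma,\ W'\notin\sigma\}.
\]
These open sets cover $B$, and $O_\sigma$ lies in every member of $\sigma$. If $O_\sigma$ meets $O_\tau$, then one of $\sigma,\tau$ contains the other. Discard the empty $O_\sigma$. Let $\lambda(\sigma)$ be the set of labels occurring in $\sigma$, and put
\[
h(\sigma)=\big\lfloor(|\sigma|+|\lambda(\sigma)|)/2\big\rfloor\in\{1,\ldots,m+1\}.
\]
If $\sigma\subsetneq\tau$ and $h(\sigma)=h(\tau)$, then $\lambda(\sigma)=\lambda(\tau)$ and $|\tau|=|\sigma|+1$.

For given values of $h$ and $\lambda$, let $O$ be the union of the corresponding $O_\sigma$. The sets $O$ with the same value of $h$ are pairwise disjoint. Divide each into $O'$ and $O''$ according to the parity of $|\sigma|$. Any element of $\lambda$ serves as the label.
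\end{proof}

If all labels are different, each $O$ lies in a member of $\mathcal{W}$. We then recover the classical refinement lemma for a cover of multiplicity at most $m+1$.

\section{Group actions}

Unless stated otherwise, $G=S\times Z$ acts locally smoothly on $X$ with principal orbit $P$. We put
\[
n=\dim(X),\qquad p=\dim(P),\qquad B=X\times X,
\]
and ``$\ell$-sectional'' refers to $\pi$. For an abelian group $A$, let $A[j]$ be the subgroup of elements of order dividing $j$.

Local smoothness means that every orbit has a linear tube $G\times_HV$ as a neighbourhood, and such tubes can be taken arbitrarily small. The property passes to products and to closed subgroups. It implies that the components of fixed point sets are manifolds, and that
\begin{equation}\label{orbitdim}
\dim(X/G)=\dim(X)-\dim(P)
\end{equation}
by \cite[Theorem IV.3.8]{Bre}. Principal orbits have maximal dimension, and for an effective torus action they are free.

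We also recall that a compact Lie group has a finite subgroup meeting every component. Indeed, the normaliser of a maximal torus $T$ meets every component. It is an extension of a finite group $W$ by $T$, whose class in $H^2(W;T)$ is killed by $|W|$ and so comes from $H^2(W;T[|W|])$.

\begin{prop}\label{one}
If $(1_\ell)$ holds, then $B$ is covered by $2n-p+1$ open sets which are $\ell$-sectional.
\end{prop}

\begin{proof}
Let $G\times_HV$ be a tube for the diagonal action about the orbit of $(x,y)$, where $H=G_x\cap G_y$. Let $T$ be a maximal torus of $H$, and let $N\leq N_H(T)$ be the preimage of a Sylow $\ell$-subgroup of $N_H(T)/T$. Since $\chi(H/N_H(T))=1$, the number $\chi(H/N)$ is prime to $\ell$.

Choose a finite $\ell$-subgroup $Q\leq N$ meeting every component. The finite $\ell$-groups $Q\cdot T[\ell^j]$ increase with $j$, and their union is dense in $N$. So $F(N,X)$ is a decreasing intersection of compact connected sets. It is therefore connected, hence path-connected. Let $\gamma$ be a path in it from $x$ to $y$.

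The map $G\times_NV\to G\times_HV$ is a bundle with fibre $H/N$. The pullback of $\pi$ has the section $gN\mapsto g\gamma$ over the deformation retract $G/N$, and hence a section over $G\times_NV$. By Lemma \ref{transfer} the tube is $\ell$-sectional. Now $\dim(B/G)\leq 2n-p$ by (\ref{orbitdim}), so the cover by tubes has a finite refinement of multiplicity at most $2n-p+1$. Apply Lemma \ref{labels} with distinct labels.
\end{proof}

We turn to $(2_\ell)$. Call $b\in B$ {\em good} at $\ell$ if $\hG_b$ has an orbit of cardinality prime to $\ell$ in the fibre of $\Pi X$ over $b$, and {\em bad} otherwise. The action on the fibre factors through $\pi_0(\hG_b)$, and a Sylow $\ell$-subgroup of this group is the image of a finite $\ell$-subgroup of $\hG_b$. So $b$ is good exactly when every finite $\ell$-subgroup of $\hG_b$ fixes a point of the fibre. Thus $(2_\ell)$ says that all points are good.

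Dividing $Z$ by the subgroup acting trivially on $X$ does not affect goodness. In the next two results we therefore assume that $Z$ acts effectively, and we put $q=\dim(Z)$.

\begin{lemma}\label{codim}
If $H\leq Z[\ell]$ has rank $k$ and $F(H,X)\neq\emptyset$, then
\[
\dim\big(F(H,X)/G\big)\leq n-p-k.
\]
\end{lemma}

\begin{proof}
Let $G\times_{G_x}V$ be a tube about a point $x\in F(H,X)$. An element of the central subgroup $H$ which acts trivially on $V$ fixes the tube. Its fixed point set then has an $n$-dimensional component, which must be $X$. So $H$ acts faithfully on $V$.

Write $V=V_0\oplus V_1\oplus\cdots\oplus V_w$, where $V_0$ is fixed by $H$ and the other summands are the non-trivial isotypic components of $H$. All are $G_x$-invariant. The kernel of $H$ on $V_i$ has index $\ell$ for $i\geq1$, so $w\geq k$. Let $c$ be the largest dimension of a $G_x$-orbit in $V_0$. Since $G_x$ preserves the norm of each component, its orbits in $V$ have dimension at most $c+\sum_{i\geq1}(\dim(V_i)-1)$. By (\ref{orbitdim}),
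\[
n-p\geq\dim(V/G_x)\geq\dim(V_0)-c+w\geq\dim(V_0/G_x)+k.
\]
The spaces $V_0/G_x$ form an open cover of $F(H,X)/G$, and the result follows.
\end{proof}

Let $k(b)$ denote the rank of $Z_b[\ell]$, where $Z$ acts diagonally on $B$. The following proposition is the main step. We shall divide $B$ by a subtorus of $Z$ which loses $k$ dimensions near points with $k(b)=k$, and Lemma \ref{codim} will make up for the loss.

\begin{prop}\label{two}
Let $m\geq 2n-p$ be an integer such that $m\geq 2n-q+k(b)$ for every point $b$ which is bad at $\ell$. Then $B$ is covered by $m+1$ open sets which are $\ell$-sectional.
\end{prop}

\begin{proof}
Put $d=2(n-p)+q$ and $\kappa=m-2n+q$.

\smallskip
{\em Step 1: a coarse cover.}
The set $B_k=\{b\mid k(b)\geq k\}$ is closed and $\hG$-invariant. It lies in the finite union of the sets $F(H,X)\times X$ with $H\leq Z[\ell]$ of rank $k$. The fibres of $B/\hG\to X/G\times X/G$ are orbits of $(G\times G)/\hG\cong Z$. By Lemma \ref{codim} and Hurewicz's theorem,
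\[
\dim(B_k/\hG)\leq d-k\qquad(0\leq k\leq q).
\]

Choose a $\hG$-tube about each orbit in $B$, and call it good or bad according to its central orbit. As $Z$ is central, the function $k(b)$ attains its maximum over a tube on the central orbit. So $k(b)\leq\kappa$ throughout a bad tube.

Apply Lemma \ref{order} in $B/\hG$. We obtain a finite cover $\mathcal{U}$ of $B$ by invariant open sets, such that each point of $B_k$ lies in at most $d-k+1$ of their closures. For each $U\in\mathcal{U}$ we fix one of the chosen tubes $U^+\supseteq\overline U$, and call $U$ good or bad accordingly.

If $U$ is good, some $\hG$-orbit in $\Pi X$ covers the central orbit of $U^+$ with degree prime to $\ell$. Let $\Pi_U$ be the component of the preimage of $U^+$ which contains it. Then $\Pi_U$ is invariant. Since $U^+$ deformation retracts to its central orbit, $\Pi_U\to U^+$ is a finite covering of degree prime to $\ell$.

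\smallskip
{\em Step 2: a varying subtorus.}
Identify $Z$ with $(S^1)^q$. Let $C_i\subseteq B$ be the set of points fixed by some element of $Z[\ell]$ whose first non-trivial coordinate is the $i$-th. It is closed and invariant. Elements of $Z[\ell]$ with different leading positions are linearly independent, so $\bigcap_{i\in I}C_i\subseteq B_{|I|}$ for all $I\subseteq\{1,\ldots,q\}$.

Let $N_i$ be the open $\varepsilon$-neighbourhood of $C_i$ in an invariant metric, and put $I(b)=\{i\mid b\in N_i\}$. For fixed $k$, the following two conditions on $b$ are open, and they hold on $B_k$:
\begin{enumerate}
\item[(i)] $b$ lies in at most $d-k+1$ of the closures $\overline U$;
\item[(ii)] if $k>\kappa$, then $b$ lies in the closure of no bad $U$.
\end{enumerate}
By compactness we may choose $\varepsilon$ so small that every $b\in B$ satisfies (i) and (ii) with $k=|I(b)|$. Define subtori
\[
L_I=\{z\in Z\mid z_i=1\text{ for all }i\in I\},\qquad L_b=L_{I(b)}.
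\]
If $z\in Z_b$ has order $\ell$ and leading position $i$, then $b\in C_i\subseteq N_i$, and so $z\notin L_b$. Therefore $L_b\cap Z_b$ is finite, of order prime to $\ell$.

The sets $L_b\cdot b$ partition $B$, since $L_b$ is constant along $Z$-orbits. Let $K$ be the quotient space. The equivalence relation is closed, being the image of the compact set
\[
\{(b,z)\mid\text{for each $i$, either }z_i=1\text{ or }b\notin N_i\}
\]
under $(b,z)\mapsto(b,zb)$. So $K$ is compact and metrisable, and we fix a metric on it. Let $K_k\subseteq K$ be the image of the closed set $\{b\mid |I(b)|\leq k\}$. Each set $\{b\mid I(b)=I\}$ is a countable union of compact invariant sets, whose images in $K$ embed in $B/L_I$. By (\ref{orbitdim}) and the sum theorem,
\begin{equation}\label{Kdim}
\dim(K_k)\leq 2n-q+k.
\end{equation}

\smallskip
{\em Step 3: local lifts.}
By a {\em chart} at $b$ we mean a linear $L_b$-tube $V=L_b\times_\Phi D$ about $L_b\cdot b$ which lies in $\bigcap_{i\in I(b)}N_i$. Here $\Phi=L_b\cap Z_b$ and $D$ is a vector space. For $b'\in V$ we have $L_{b'}\leq L_b$. In particular, $V$ is the preimage of an open subset of $K$.

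The covering $\widetilde V=L_b\times D\to V$ has degree prime to $\ell$. A section of $\pi$ over $D$ extends equivariantly to $\widetilde V$, so every chart is $\ell$-sectional by Lemma \ref{transfer}. We also have the following.
\begin{enumerate}
\item[$(*)$] Let $M\to V$ be an $L_b$-equivariant finite covering, with $L_b$ acting freely on $M$. Then any equivariant map $M\to\Pi X$ has an equivariant lift to $\PX$, and any two such lifts are fibrewise homotopic over $\Pi X$.
\end{enumerate}
Indeed, the preimage of $D$ consists of copies of $D$. The group $\Phi$ permutes them freely, because it fixes the origin of $D$. So $M$ is equivariantly a disjoint union of copies of $L_b\times D$. Now $(*)$ follows, as $D$ is contractible and $\PX\to\Pi X$ has path-connected fibres.

Let $U$ be good. Cover $\overline U$ by finitely many charts $V_\alpha\subseteq U^+$, with tori $L_\alpha$. Put $M_\alpha=\widetilde V_\alpha\times_B\Pi_U$. By $(*)$ we may choose $L_\alpha$-equivariant lifts
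\[
f_\alpha\co M_\alpha\to\PX
\]
of the projections $M_\alpha\to\Pi_U$. Any $b\in V_\alpha\cap V_\beta$ has a chart inside $V_\alpha\cap V_\beta$, and $L_b\leq L_\alpha\cap L_\beta$. By $(*)$ again, $f_\alpha$ and $f_\beta$ become fibrewise homotopic on the part of $M_\alpha\times_{\Pi_U}M_\beta$ over this chart. Finally, choose sets $V_\alpha^-\subseteq V_\alpha$ which are the preimages of closed subsets of $K$ whose interiors cover the image of $\overline U$.

\smallskip
{\em Step 4: a fine cover.}
Finitely many applications of the Lebesgue number lemma give $\eta>0$ such that any $W\subseteq B$ whose image in $K$ has diameter less than $\eta$ has these properties:
\begin{enumerate}
\item[(a)] $W$ lies in a chart, and in a member of $\mathcal{U}$;
\item[(b)] if $W$ lies in a good $U$, then it lies in one of the sets $V_\alpha^-$ chosen for $U$;
\item[(c)] if $W$ lies in two sets $V_\alpha^-$ and $V_\beta^-$ chosen for $U$, then $f_\alpha$ and $f_\beta$ become fibrewise homotopic on the part of $M_\alpha\times_{\Pi_U}M_\beta$ over $W$.
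\end{enumerate}
By Lemma \ref{order} and (\ref{Kdim}), there is a finite open cover $\mathcal{W}$ of $B$ by sets of this size, with
\[
w(b)\leq 2n-q+|I(b)|+1.
\]
If a member of $\mathcal{W}$ lies in a good $U$, label it by one such $U$. Label each remaining member by itself.

Let $b\in B$ and $k=|I(b)|$. Suppose first that $b$ lies in a member labelled by itself. Then $b$ lies in a bad $U$ by (a), so $k\leq\kappa$ by (ii), and $w(b)+l(b)\leq 2w(b)\leq 2m+2$. Otherwise all labels at $b$ are members of $\mathcal{U}$ containing $b$, and (i) gives
\begin{equation}\label{count}
w(b)+l(b)\leq(2n-q+k+1)+(d-k+1)=2(2n-p)+2\leq 2m+2.
\end{equation}
So Lemma \ref{labels} applies. It remains to show that each resulting set $O=O'\cup O''$ is $\ell$-sectional.

If the label of $O$ is a member of $\mathcal{W}$, then $O$ lies in a chart and we are done. Suppose that the label is a good $U$, and let $\widetilde O$, $\widetilde O'$, $\widetilde O''$ denote preimages in $\Pi_U$. By (b), each of the disjoint pieces of $O'$ lies in some $V_\alpha^-$. Restricting the corresponding $M_\alpha$ and $f_\alpha$, we get a covering $M'\to\widetilde O'$ with degrees prime to $\ell$ and a lift $f'\co M'\to\PX$. Define $M''$ and $f''$ in the same way.

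The set $O'\cap O''$ is the disjoint union of the intersections of a piece of $O'$ with a piece of $O''$, and (c) applies to each of these. By Lemma \ref{glue}, $\widetilde O$ is $\ell$-sectional for $\PX\to\Pi X$. This fibration maps fibrewise to the pullback of $\pi$ to $\Pi X$, so $\widetilde O$ is $\ell$-sectional for that pullback too. As $\widetilde O\to O$ has degree prime to $\ell$, Lemma \ref{transfer} shows that $O$ is $\ell$-sectional.
\end{proof}

\begin{thm}\label{main}
Suppose that $P\neq X$ and that, for each prime $\ell$, either $(1_\ell)$ or $(2_\ell)$ holds. Then
\[
\TC(X)\leq 2\dim(X)-\dim(P)+1.
\]
The same is true when $P=X$, provided one of the two conditions holds for all closed subgroups.
\end{thm}

\begin{proof}
Put $m=2n-p$. For each $\ell$, Proposition \ref{one} or Proposition \ref{two} gives a cover of $B$ by $m+1$ open sets which are $\ell$-sectional. If $P\neq X$, then $p<n$ and $\dim(B)\leq 2m-1$, so Proposition \ref{local} applies.

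Now let $P=X$. If the first condition holds for all closed subgroups, the result is \cite[Theorem 5.2]{Gr}. Suppose that the second does, and make $Z$ effective. Being central in a transitive group, $Z$ acts freely. In the proof of Proposition \ref{two} all points are then good, every $\Phi$ is trivial, and each $\Pi_U\to U^+$ may be chosen of degree $1$. The last statement of Lemma \ref{glue} gives a section of $\pi$ over each $O$.
\end{proof}

\begin{rem}\label{contains}
Suppose that an action of a compact Lie group satisfies the hypothesis of \cite[Theorem 5.2]{Gr}. If it has no fixed point, then any $x,y\in F(H,X)$ are joined inside $F(G_x\cap G_y,X)\subseteq F(H,X)$. So our first condition holds for all closed subgroups.

If there is a fixed point $x_0$, then $\omega$ is trivial and $S\times Z$ acts on $\tX$, fixing all lifts of fixed points. Any other point $x$ is joined to $x_0$ by a path fixed by its stabiliser. By unique path lifting, this stabiliser fixes every lift of $x$. Hence each $\hG_b$ acts trivially on the fibre of $\Pi X$, and our second condition holds for all closed subgroups.
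\end{rem}

\begin{rem}
Transitive actions miss the range of Proposition \ref{local} by one dimension. We do not know whether conditions on finite $\ell$-subgroups suffice for them.
\end{rem}

\begin{thm}\label{torus}
If a torus $T$ acts effectively and locally smoothly on $X$ with defect $\delta$, then
\[
\TC(X)\leq 2\dim(X)-\dim(T)+\delta+1.
\]
\end{thm}

\begin{proof}
Here $Z=\hG=T$ and $p=q$. If $q=n$, then $X$ is a torus and $\TC(X)=n+1$. So let $q<n$. If $b$ is bad at $\ell$, some finite $\ell$-subgroup $H\leq T_b$ fixes no point of $\Pi X$ over $b$. The same is true of $H\cdot T_b[\ell]$, which has rank $k(b)$. Thus $k(b)\leq\delta$. Apply Propositions \ref{two} and \ref{local} with $m=2n-q+\delta$.
\end{proof}

\begin{cor}\label{tf}
Let any compact Lie group $G$ act locally smoothly on $X$, and suppose that $\Gamma$ is torsion-free. Let $\rho$ be the rank of the image of $\pi_1(G)\to\Gamma$. Then
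\[
\TC(X)\leq 2\dim(X)-\dim(P)+\rho+1.
\]
If the quotient of $\Gamma$ by its centre is also torsion-free, the term $\rho$ may be omitted.
\end{cor}

\begin{proof}
We may assume that $G=S\times Z$. Suppose that $A\leq\Gamma$ is a central subgroup containing the image of $\omega$, with $\Gamma/A$ torsion-free. We claim that each $\hG_b$ acts trivially on the fibre of $\Pi X$ over $b$.

It is enough to consider an element $(s,s',z)\in\hG_b$ of finite order $j$. Let $[\tilde x,\tilde y]$ lie over $b$, and write $s\tilde z\tilde x=a\tilde x$ and $s'\tilde z\tilde y=a'\tilde y$ with $a,a'\in\Gamma$. Then $a^j=(a')^j=\omega(\tilde z^j)\in A$. Hence $a,a'\in A$ and $(a^{-1}a')^j=1$. So $a=a'$, which proves the claim.

Taking $A$ to be the centre, Theorem \ref{main} gives the second statement. For the first, note that $\ker(\omega)$ is a direct summand of $\pi_1(Z)$. It is therefore $\pi_1(Z')$ for a subtorus $Z'$ of codimension $\rho$. The group $S\times Z'$ has an orbit of dimension at least $p-\rho$, and the claim applies to it with $A$ trivial.
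\end{proof}

Note that $\rho=0$ if $G$ is semisimple or has a fixed point. The Klein bottle shows that $\rho$ cannot always be omitted.

\begin{cor}[Homology spheres]\label{spheres}
If any compact Lie group $G$ acts effectively and locally smoothly on an integral homology sphere $\Sigma$, then
\[
\TC(\Sigma)\leq 2\dim(\Sigma)-\rank(G)+1.
\]
\end{cor}

\begin{proof}
We show that a maximal torus $T$ has defect $0$. Let $H\leq T$ be a finite $\ell$-group. By Smith theory \cite[Section III.7]{Bre}, $F(H,\Sigma)$ is empty or has the mod $\ell$ homology of a sphere. If it is disconnected, it has two components, each of Euler characteristic $1$. Each component is $T$-invariant, and so contains a $T$-fixed point. The connected group $T$ fixes every homotopy class of paths between these two points. Concatenating with paths in $F(H,\Sigma)$, we obtain an $H$-fixed class between any two points of $F(H,\Sigma)$.
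\end{proof}

The same method applies to sequential topological complexity, where the semisimple part of the orbit gives an extra saving.

\begin{thm}\label{seq}
Let $r\geq2$ and $P\neq X$. Under the hypothesis of Theorem \ref{main}, we have $\TC_r(X)\leq rn-p+1$. If $(2_\ell)$ holds for every $\ell$, and $a=\dim(P/S)$, then
\[
\TC_r(X)\leq rn-p-\tfrac{r-2}{2}(p-a)+1.
\]
\end{thm}

\begin{proof}
Replace $B$, $\PX$, $\Pi X$ and $\hG$ by $X^r$, $\mathscr{P}_rX$, $\tX^r/\Gamma$ and $S^r\times Z$. Under $(1_\ell)$, the proof of Proposition \ref{one} gives a cover by $rn-p+1$ open sets which are $\ell$-sectional.

Assume $(2_\ell)$. The fibre of $\tX^r/\Gamma$ over $(x_1,\ldots,x_r)$ is the product, over $i\geq2$, of the sets of classes of paths from $x_1$ to $x_i$. So every point is good. A fibre of $X^r/\hG\to(X/G)^r$ is the quotient by $Z$ of a product of $r$ tori $(G\cdot x_i)/S$. Each has dimension at most $a$, and $Z$ is transitive on each. So the fibre has dimension at most $(r-1)a$.

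The proof of Proposition \ref{two} therefore applies with $rn$ in place of $2n$ and with $d=r(n-p)+(r-1)a$. Since $a\leq q$, the estimate (\ref{count}) becomes
\[
w(b)+l(b)\leq 2rn-rp+(r-2)a+2\leq 2m+3,
\]
where $m=\lfloor rn-p-\frac{r-2}{2}(p-a)\rfloor$. We have $m\leq rn-p$ and $2m-1\geq rn+r(n-p)-2\geq rn$. Both statements now follow from Proposition \ref{local}.
\end{proof}

We finish by examining the sharpness of these results. Let $\Sigma_2$ be the closed orientable surface of genus $2$.

\begin{exam}
Let $X=\Sigma_2\times Z\times S/T$, where $T$ is a maximal torus of $S$. The three factors have non-zero products of $4$, $\dim(Z)$ and $\dim(S/T)$ rational zero-divisors, the last being a power of $\bar u$ for a K\"ahler class $u$. These numbers add up to $2n-p$. So Corollary \ref{tf} applies and (\ref{bound}) is an equality, for every group $S\times Z$. Under Grant's hypothesis, his proof allows $P$ to be replaced by a principal orbit of the diagonal action. The case $\Sigma_2\times S^2$ shows that this is not possible under ours.
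\end{exam}

\begin{exam}
Let $k\geq1$ and let $\ell>2k$ be prime. The lens space $L=S^{2k+1}/\Z_\ell$ has $\TC(L)=4k+2$ by \cite[Theorem 13]{FG}. The torus $T=(S^1)^{k+1}/\Z_\ell$ acts effectively on $L$, and its diagonal circle acts freely. Every stabiliser thus embeds in a $k$-torus, so $\delta\leq k$. Theorem \ref{torus} gives $4k+2\leq 3k+2+\delta$. Hence $\delta=k$ and equality holds.
\end{exam}

For the last two constructions, let $\Lambda=\Z_2\times\Z_2$ act on $S^2$ by changing the signs of the first two coordinates. Let $\alpha,\beta\in H^1(B\Lambda;\Z_2)$ be the two sign characters. The equivariant mod $2$ Thom class $u$ of the north pole restricts to $\alpha\beta$ there and to $0$ at the south pole, and $u^2=\alpha\beta u$.

\begin{exam}\label{six}
The diagonal action of $\Lambda$ on $S^2\times S^2$ preserves orientation. Form $Y$ by taking the equivariant connected sum with four copies of $\Sigma_2\times\Sigma_2$ along a free orbit. Let $T$ be a $2$-torus, identify $\Lambda$ with $T[2]$, and put $X=T\times_\Lambda Y$. The points of $Y$ with non-trivial stabiliser lie in the punctured $S^2\times S^2$, which is invariant and simply-connected. So the $T$-action on $X$ has defect $0$, and $\TC(X)\leq11$. There is a map of degree $4$ from $X$ to $T/\Lambda\times\Sigma_2\times\Sigma_2$, which yields a non-zero product of $10$ rational zero-divisors. Hence
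\[
\TC(X)=11.
\]
Here $F(\Lambda,X)$ consists of four orbits. The class $u$ of the first sphere restricts to $\alpha\beta\neq0$ on two of them and to $0$ on the other two. So $\pi$ has no section over certain diagonal orbits, and the orbit-by-orbit argument of \cite{Gr} does not give this bound.
\end{exam}

\begin{thm}\label{counter}
For each $k\geq2$, the group $G=SU(2)^{2k}$ acts smoothly on a closed connected manifold $X$ with $\dim(X)=8k$ and $\dim(P)=6k$, so that each $G_x\cap G_y$ fixes every homotopy class of paths from $x$ to $y$, and $\TC(X)\geq11k$.
\end{thm}

\begin{proof}
Identify the centre of $G$ with $\Lambda^k$, and let it act factorwise on $(S^2)^k$. Let $Y$ be the equivariant connected sum of two copies of $(S^2)^k$, formed at the point all of whose coordinates are the south pole. Put $X=G\times_{\Lambda^k}Y$. This is a bundle over $R=SO(3)^{2k}$ with simply-connected fibre $Y$. The stabilisers lie in $\Lambda^k$, which acts trivially on $R$. Since $X\to R$ is an isomorphism on $\pi_1$, the statement about homotopy classes follows.

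Take coefficients in $\Z_2$. Then $H^*(R)=\Z_2[\alpha_i,\beta_i]/(\alpha_i^4,\beta_i^4)$, where $1\leq i\leq k$, with top class $\theta=\prod\alpha_i^3\beta_i^3$. The Thom classes of the north poles in the two summands give classes $u_i,v_i\in H^2(X)$ with
\[
u_i^2=\alpha_i\beta_iu_i,\qquad u_iv_j=0.
\]
The products $\mathbf{u}=\prod u_i$ and $\mathbf{v}=\prod v_i$ are dual to sections of $X\to R$. So $\theta\mathbf{u}$ and $\theta\mathbf{v}$ are non-zero classes of top degree. Using $\prod u_i^4=\theta\mathbf{u}$ and $u_iv_j=0$, we find
\[
(1\times v_1)\prod_{i=1}^k\bar u_i^{\,4}\prod_{i=2}^k\bar v_i\prod_{i=1}^k\bar\alpha_i^{\,3}\bar\beta_i^{\,3}
=(\theta\mathbf{u}\times\mathbf{v})\prod_{i=1}^k\bar\alpha_i^{\,3}\bar\beta_i^{\,3}
=\theta\mathbf{u}\times\theta\mathbf{v}\neq0.
\]
The left-hand side contains $11k-1$ zero-divisors, so $\TC(X)\geq11k$.
\end{proof}

\begin{thebibliography}{99}

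\bibitem{BG} J.~C. Becker and D.~H. Gottlieb, {\em The transfer map and fiber bundles}, Topology 14 (1975), 1--12.

\bibitem{Bre} G.~E. Bredon, {\em Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{CV} D.~C. Cohen and L. Vandembroucq, {\em Topological complexity of the Klein bottle}, J. Appl. Comput. Topol. 1 (2017), 199--213.

\bibitem{Da} N. Daundkar, {\em Group actions and higher topological complexity of lens spaces}, arXiv:2304.07419.

\bibitem{Dr} A. Dranishnikov, {\em An upper bound on the LS-category in presence of the fundamental group}, arXiv:1806.04475.

\bibitem{En} R. Engelking, {\em Dimension theory}, North-Holland, 1978.

\bibitem{Far} M. Farber, {\em Topological complexity of motion planning}, Discrete Comput. Geom. 29 (2003), 211--221.

\bibitem{FG} M. Farber and M. Grant, {\em Robot motion planning, weights of cohomology classes, and cohomology operations}, Proc. Amer. Math. Soc. 136 (2008), 3339--3349.

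\bibitem{FGLO} M. Farber, M. Grant, G. Lupton and J. Oprea, {\em An upper bound for topological complexity}, Topology Appl. 255 (2019), 109--125.

\bibitem{FP} A. Franc and P. Pave\v{s}i\'c, {\em Spaces with high topological complexity}, arXiv:1204.5152.

\bibitem{Gr} M. Grant, {\em Topological complexity, fibrations and symmetry}, Topology Appl. 159 (2012), 88--97; arXiv:1104.2755.

\bibitem{KW} J.~R. Klein and E.~B. Williams, {\em Homotopical intersection theory, I}, Geom. Topol. 11 (2007), 939--977; arXiv:math/0512479.

\bibitem{MS} J.~P. May and J. Sigurdsson, {\em Parametrized homotopy theory}, Math. Surveys Monogr. 132, Amer. Math. Soc., 2006.

\bibitem{OW} J. Oprea and J. Walsh, {\em Quotient maps, group actions and Lusternik--Schnirelmann category}, Topology Appl. 117 (2002), 285--305.

\bibitem{Ru} Yu.~B. Rudyak, {\em On higher analogs of topological complexity}, Topology Appl. 157 (2010), 916--920.

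\bibitem{Sch} A.~S. Schwarz, {\em The genus of a fiber space}, Amer. Math. Soc. Transl. (2) 55 (1966), 49--140.

\end{thebibliography}

\end{document}
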